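\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On progression-free subsets of $\F_q^n$ and squares of linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellenberg and Gijswijt bounded the size of a progression-free subset of $\F_q^n$ by $3m_{(q-1)n/3}$, where $m_d$ counts the monomials of degree at most $d$ with all exponents less than $q$. Using Kneser's theorem for products of codes, we replace this by $\frac32 m_{((q-1)n+1)/3}$. For $q=3$ a further argument shows that, for large $n$, a cap has at most $1.508\,\theta^n/\sqrt n$ points, where $\theta=2.7551\ldots$. The best earlier bound, due to Derksen and Jiang, has a constant between $2.46$ and $2.50$. The exponential rate is not improved.
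\end{abstract}

\maketitle

How large can a subset of $\F_q^n$ be if it contains no three-term arithmetic progression? The most studied case is $q=3$, where such a set is called a \emph{cap}. Fourier analysis gave the upper bounds $O(3^n/n)$ of Meshulam~\cite{Mes} and $O(3^n/n^{1+\epsilon})$ of Bateman and Katz~\cite{BK}, while the known constructions have size about $2.22^n$; see \cite{Tyr,Lu}. In 2016 Ellenberg and Gijswijt~\cite{EG}, building on work of Croot, Lev, and Pach~\cite{CLP}, proved the bound $3m_{(q-1)n/3}$. Here $m_d$ is the number of monomials in $n$ variables with total degree at most $d$ and with every exponent less than $q$. For $q=3$ their bound has order $\theta^n/\sqrt n$, with $\theta=2.7551\ldots$.

Progress since then has concerned the constant in front. Tao~\cite{Tao} recast the proof in terms of slice rank. The argument also applies to tri-colored sum-free sets~\cite{BCC}, and for these its exponential rate is optimal~\cite{KSS,Nor,Peb}. Derksen~\cite{Der} replaced slice rank by $G$-stable rank and bounded caps by the value of a linear program, which Jiang~\cite{Jia} solved for large $n$. The outcome is $(c+o(1))\theta^n/\sqrt n$, where $c$ depends on $n$ modulo $3$ and lies between $2.46$ and $2.50$. To our knowledge this is the best bound so far. Remark~\ref{rem:compare} gives the details, and corrects two of the decimal constants printed in~\cite{Jia}.

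In this note we prove, for every $q$ and $n$, the bounds
\[
\tfrac32\, m_{((q-1)n+1)/3}\qquad\text{and}\qquad 2\,m_{(q-1)n/3}
\]
(Theorem~\ref{th:main}). The first is exactly half the bound of \cite{EG} unless $(q-1)n\equiv 2 \pmod 3$. For caps we lower the constant $c$ to $1.508$ in all three residue classes (Corollary~\ref{cor:cap}). These are gains by a constant factor. We have not been able to lower $\theta$, or even to obtain $o(\theta^n/\sqrt n)$; Remark~\ref{rem:limit} shows where the method stops.

The proofs use the fact that the three terms of a progression come from the same set, which the tri-colored bounds ignore. First, the lemma of Croot, Lev, and Pach says that a certain linear code has a small square under pointwise multiplication. We compare this with the analogue of Kneser's addition theorem for codes, proved by Mirandola and Z\'emor~\cite{MZ} following Hou, Leung, and Xiang~\cite{HLX}. Second, we multiply the usual polynomial by a factor $x_i-y_i$ and read off a leading coefficient, much as Alon, Nathanson, and Ruzsa~\cite{ANR} did for restricted sumsets.

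\medskip

We start by putting Proposition~2 of \cite{EG} into a dual form. Fix $\alpha,\beta,\gamma\in\F_q$ with $\alpha+\beta+\gamma=0$, and write $N=(q-1)n$. Call $A\subseteq\F_q^n$ \emph{free} if every solution of $\alpha x+\beta y+\gamma z=0$ in $A^3$ has $x=y=z$. For odd $q$, the progression-free sets are the free sets for $(\alpha,\beta,\gamma)=(1,1,-2)$.

Give the space $\F_q^A$ of functions on $A$ the pairing $\langle u,v\rangle=\sum_{x\in A}u(x)v(x)$. For subspaces $C$ and $D$, let $CD$ be the span of the pointwise products $uv$ with $u\in C$ and $v\in D$, and put $C^2=CC$. For an integer $d$, let $V_d\subseteq\F_q^A$ consist of the restrictions to $A$ of polynomials of total degree at most $d$, and set
\[
W_d=V_{d-1}^{\perp}.
\]
For $d<0$ we have $V_d=0$ and $m_d=0$. Since $x^q=x$ on $\F_q$, we always have $\dim V_d\le m_d$. Hence
\begin{equation}\label{eq:size}
|A|=\dim V_{d-1}+\dim W_d\le m_{d-1}+\dim W_d .
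\end{equation}
It follows from the definitions that $V_jV_d\subseteq V_{d+j}$ and $V_jW_d\subseteq W_{d-j}$.

\begin{prop}\label{pr:product}
If $A$ is free, then $W_iW_j\subseteq V_{N-i-j}$ for all integers $i$ and $j$.
\end{prop}

\begin{rem}
This is the degree count of \cite{CLP,EG,Tao} in another language. It is close to Petrov's formulation in group rings~\cite{Pet}. The dimensions of the spaces $V_d$ were used in a version of the Croot--Lev--Pach lemma by Petrov and Pohoata~\cite{PP}.
\end{rem}

\begin{proof}
The polynomial $\delta(x)=\prod_{l=1}^n(1-x_l^{q-1})$ has degree $N$ and is the indicator function of the origin. Given $u\in W_i$ and $v\in W_j$, put
\[
P(z)=\sum_{x,y\in A}u(x)v(y)\,\delta(\alpha x+\beta y+\gamma z).
\]
Expand $\delta(\alpha x+\beta y+\gamma z)$ into monomials in $x,y,z$. Summation against $u(x)v(y)$ kills each monomial whose degree is less than $i$ in $x$ or less than $j$ in $y$. So $P$ has degree at most $N-i-j$. For $z\in A$, freeness leaves only the term $x=y=z$, and thus $P(z)=u(z)v(z)$.
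\end{proof}

We now need lower bounds for the dimension of a product. Let $X$ be a finite set and $E$ a subspace of $\F_q^X$. The \emph{stabilizer} $\{g\in\F_q^X: gE\subseteq E\}$ is a subalgebra containing the constants. It therefore consists of the functions that are constant on each part of some partition of $X$. We call the parts the \emph{blocks} of $E$ and write $t(E)$ for their number. Then $E$ is the direct sum of the spaces $1_YE$ over the blocks $Y$, and each restriction $E|_Y\subseteq\F_q^Y$ has a single block.

\begin{thm}[Mirandola--Z\'emor {\cite[Theorem 3.3]{MZ}}]\label{th:kneser}
For nonzero subspaces $C,D\subseteq \F_q^X$,
\[
\dim CD\ge \dim C+\dim D-t(CD).
\]
\end{thm}

So squaring doubles the dimension of a code unless the square has many blocks. For the codes $W_d$, we show that each block forces growth under multiplication by $V_1$, which limits the number of blocks.

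\begin{prop}\label{pr:half}
Let $A$ be free, and let $d$ be an integer with $e:=3d-N\ge2$. Put $\rho=\lceil 2e/(q-1)\rceil$. Then
\[
\dim W_d\le\frac{(\rho-1)\,m_{d-e}+m_{d-e+1}}{2\rho}.
\]
\end{prop}

\begin{proof}
We may assume that $C=W_d$ is nonzero. Put $E=C^2$ and $F=V_1E$. Since $N-2d=d-e$, Proposition~\ref{pr:product} gives
\begin{equation}\label{eq:EF}
E\subseteq V_{d-e},\qquad F\subseteq V_{d-e+1}.
\end{equation}
Let $X\subseteq A$ be the union of the supports of the elements of $C$. All functions in $C$, $E$ and $F$ vanish outside $X$, and we take their blocks as subspaces of $\F_q^X$. Write $t=t(F)$. A function that stabilizes $E$ also stabilizes $F$, so $t(E)\le t$. By Theorem~\ref{th:kneser},
\begin{equation}\label{eq:first}
2\dim C\le\dim E+t .
\end{equation}

Let $Y$ be a block of $F$, and let $h$ be the dimension of its affine span. We claim that $h\ge\rho$. Choose $w\in C$ that does not vanish identically on $Y$, and put $u=1_Yw^3\ne0$. For $\ell\in V_1$ and $g\in V_{e-2}$ we have
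\[
\langle u,\ell g\rangle=\langle 1_Y\ell w^2,\;gw\rangle=0,
\]
because $1_Y\ell w^2\in F\subseteq V_{d-e+1}$ and $gw\in W_{d-e+2}=V_{d-e+1}^\perp$. The products $\ell g$ span $V_{e-1}$. Thus $u$ is supported on $Y$ and is orthogonal to all polynomials of degree less than $e$.

Identify the affine span of $Y$ with $\F_q^h$ by an affine map. This preserves degrees of polynomials. It also preserves freeness, since $\alpha+\beta+\gamma=0$. Proposition~\ref{pr:product}, applied to $Y\subseteq\F_q^h$, now shows that the nonzero function $u^2$ agrees on $Y$ with a polynomial of degree at most $(q-1)h-2e$. This number must be nonnegative, which proves the claim.

The space $F|_Y$ has a single block and is the product of the nonzero spaces $V_1|_Y$ and $E|_Y$. The first of these has dimension $h+1$. Theorem~\ref{th:kneser} therefore gives $\dim F|_Y\ge\dim E|_Y+\rho$. Summing over the blocks of $F$, we obtain
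\begin{equation}\label{eq:second}
\dim F=\sum_Y\dim F|_Y\ge\sum_Y\dim E|_Y+\rho t\ge\dim E+\rho t .
\end{equation}
Eliminating $t$ between \eqref{eq:first} and \eqref{eq:second} yields $2\rho\dim C\le(\rho-1)\dim E+\dim F$, and \eqref{eq:EF} finishes the proof.
\end{proof}

\begin{thm}\label{th:main}
Let $\alpha,\beta,\gamma\in\F_q$ have sum $0$, and let $A\subseteq\F_q^n$ be such that $\alpha x+\beta y+\gamma z=0$ with $x,y,z\in A$ implies $x=y=z$. Put $N=(q-1)n$. Then
\[
|A|\le\tfrac32\,m_{(N+1)/3}\qquad\text{and}\qquad |A|\le 2\,m_{N/3}.
\]
Moreover, if $d$ is any integer with $e=3d-N\ge2$, and $\rho=\lceil 2e/(q-1)\rceil$, then
\begin{equation}\label{eq:general}
|A|\le m_{d-1}+\frac{(\rho-1)\,m_{d-e}+m_{d-e+1}}{2\rho}.
\end{equation}
\end{thm}

\begin{proof}
Inequality \eqref{eq:general} follows from \eqref{eq:size} and Proposition~\ref{pr:half}. Its right side is at most $m_{d-1}+\frac12m_{d-e+1}\le\frac32m_{d-1}$. The choice $d=\lfloor(N+1)/3\rfloor+1$ has $e\ge2$, and gives the first bound.

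For the second bound take $d=\lfloor N/3\rfloor+1$, so that $N-2d\le d-1$. Choose a basis $u_1,\dots,u_k$ of $W_d$ and points $p_1,\dots,p_k\in A$ such that the matrix $(u_i(p_j))$ is the identity. The squares $u_i^2$ have the same property, so they are linearly independent. By Proposition~\ref{pr:product} they lie in $V_{d-1}$. Hence $\dim W_d\le m_{d-1}$, and \eqref{eq:size} gives $|A|\le2m_{d-1}$.
\end{proof}

\begin{rem}
Suppose that $\alpha,\beta,\gamma$ are linear maps $\F_q^n\to\F_q^n$ with sum $0$, rather than scalars. The only step affected is the passage to the affine span of $Y$. But $\langle u,1\rangle=0$ already shows that $|Y|\ge2$, so Proposition~\ref{pr:half} still holds with $\rho=1$, and the first two bounds of Theorem~\ref{th:main} are unchanged. In particular, if $q=p^k$ we may apply them with $(p,kn)$ in place of $(q,n)$, and so combine our constants with the exponential rate obtained in \cite{BCC}.
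\end{rem}

From now on $q=3$ and $\alpha=\beta=\gamma=1$, so that $A$ is a cap. Here we can do better by asking which monomials are independent on $A$. For $a\in\Z_{\ge0}^n$ let $x^a$ be the corresponding monomial and $|a|$ its degree. Let $\prec$ order these vectors first by degree and then lexicographically. This order is compatible with addition. Call $a$ \emph{standard} if, as a function on $A$, the monomial $x^a$ is not a linear combination of the $x^{a'}$ with $a'\prec a$. Standard vectors lie in $\{0,1,2\}^n$, and those of degree at most $d$ give a basis of $V_d$. So the number $k_d$ of standard vectors of degree $d$ satisfies
\[
k_d=\dim V_d-\dim V_{d-1}=\dim W_d-\dim W_{d+1}.
\]

\begin{prop}\label{pr:standard}
Let $A\subseteq\F_3^n$ be a cap, and let $a,b,c\in\{0,1,2\}^n$. Suppose that $(a_i,b_i,c_i)=(2,1,0)$ for some $i$, and that $a_l+b_l+c_l=2$ for all $l\ne i$. Then $a$, $b$ and $c$ are not all standard.
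\end{prop}

\begin{proof}
Suppose that they are. There is a function $u_a\in\F_3^A$ with $\langle u_a,x^a\rangle=1$ and $\langle u_a,x^{a'}\rangle=0$ for all $a'\prec a$. Choose $u_b$ and $u_c$ in the same way. Since $A$ is a cap, the polynomial
\[
\Omega(x,y,z)=(x_i-y_i)\prod_{l=1}^n\bigl(1-(x_l+y_l+z_l)^2\bigr)
\]
vanishes on $A^3$. Therefore
\begin{equation}\label{eq:omega}
\sum_{x,y,z\in A}u_a(x)u_b(y)u_c(z)\,\Omega(x,y,z)=0 .
\end{equation}

A monomial $x^{a'}y^{b'}z^{c'}$ of $\Omega$ can contribute to this sum only if $a'\succeq a$, $b'\succeq b$ and $c'\succeq c$. On the other hand, every monomial of $\Omega$ has $a'+b'+c'\le a+b+c$ in each coordinate, and so $a'+b'+c'\preceq a+b+c$. Together these force $(a',b',c')=(a,b,c)$. Thus the sum in \eqref{eq:omega} is the coefficient of $x^ay^bz^c$ in $\Omega$. The coefficient of $x_i^2y_i$ in $(x_i-y_i)(x_i+y_i+z_i)^2$ is $1$, so the sum equals
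\[
(-1)^n\prod_{l\ne i}\frac{2}{a_l!\,b_l!\,c_l!}.
\]
Each factor is $1$ or $2$, so this is nonzero in $\F_3$, a contradiction.
\end{proof}

To use these results we need the size of $m_j$, and of $f_j=m_j-m_{j-1}$, for $j$ near $2n/3$. Put
\[
\lambda=\frac{\sqrt{33}-1}{8}=0.593070\ldots,\qquad
\theta=\frac{1+\lambda+\lambda^2}{\lambda^{2/3}},\qquad
\mu_i=\frac{\lambda^i}{1+\lambda+\lambda^2}\quad(i=0,1,2).
\]
Let $\xi_1,\dots,\xi_n$ be independent random variables, each equal to $i$ with probability $\mu_i$. They have mean $2/3$ and variance $\sigma^2=2/9+2\mu_2=0.583937\ldots$, and
\[
f_j=\theta^n\lambda^{2n/3-j}\,\Pr(\xi_1+\dots+\xi_n=j).
\]
By the local limit theorem, this probability is $O(n^{-1/2})$ uniformly in $j$, and it is asymptotic to $(2\pi\sigma^2n)^{-1/2}$ when $j=2n/3+O(1)$. Summing a geometric series, we find for such $j$ that
\begin{equation}\label{eq:asymp}
m_j\sim\kappa\,\lambda^{2n/3-j}\,\frac{\theta^n}{\sqrt n},\qquad f_j\sim(1-\lambda)m_j,
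\qquad \kappa=\frac{1}{(1-\lambda)\sqrt{2\pi\sigma^2}}=1.28294\ldots.
\end{equation}
These estimates also appear in \cite{Jia}. All error terms below are uniform in $A$.

\begin{lem}\label{le:density}
Let $A\subseteq\F_3^n$ be a cap. Let $j_1,j_2,j_3$ be integers with sum $2n+1$, each equal to $2n/3+O(1)$. Then
\[
\frac{k_{j_1}}{f_{j_1}}+\frac{k_{j_2}}{f_{j_2}}+\frac{k_{j_3}}{f_{j_3}}\le2+o(1).
\]
\end{lem}

\begin{proof}
Let $T(j,s)$ be the set of vectors in $\{0,1,2\}^n$ of degree $j$ that have exactly $s$ entries equal to $2$. Put $p_j(s)=|T(j,s)|/f_j$, and let $\eta_j(s)$ be the proportion of $T(j,s)$ that is standard (zero if the set is empty). Then $k_j/f_j=\sum_sp_j(s)\eta_j(s)$.

Let $I$ be the set of integers $s$ with $|s-\mu_2n|\le n^{2/3}$, and let $j=2n/3+O(1)$. A uniformly random vector of degree $j$ has the law of $(\xi_1,\dots,\xi_n)$ conditioned on having sum $j$. That event has probability of order $n^{-1/2}$, so Hoeffding's inequality gives $\sum_{s\in I}p_j(s)=1-o(1)$. Uniformly for $s\in I$ we also have
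\[
\frac{|T(j+1,s)|}{|T(j,s)|}=\frac{n-j+s}{j+1-2s}\sim\frac{\mu_0}{\mu_1}=\frac1\lambda\sim\frac{f_{j+1}}{f_j}.
\]
Hence $p_{j_1}(s)\sim p_{j_2}(s)\sim p_{j_3}(s)$ uniformly on $I$. It is therefore enough to prove that
\begin{equation}\label{eq:eta}
\eta_{j_1}(s)+\eta_{j_2}(s)+\eta_{j_3}(s)\le2\qquad(s\in I).
\end{equation}

Build vectors $a,b,c$ in which $(a_l,b_l,c_l)$ takes each of the following values the stated number of times:
\[
\begin{array}{c|c|c|c|c|c|c}
(2,1,0)&(2,0,0)&(0,2,0)&(0,0,2)&(0,1,1)&(1,0,1)&(1,1,0)\\ \hline
1&s-1&s&s&n-s-j_1&n-s-j_2+1&n-s-j_3
\end{array}
\]
These numbers add up to $n$. They are nonnegative for large $n$, because $0<\mu_2<1/3$. Adding up entries shows that $a\in T(j_1,s)$, $b\in T(j_2,s)$ and $c\in T(j_3,s)$. Now apply the same uniformly random permutation of the coordinates to all three vectors. Each becomes uniformly distributed in its set $T(j_i,s)$, and by Proposition~\ref{pr:standard} at most two of them are standard. Taking expectations proves \eqref{eq:eta}.
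\end{proof}

\begin{cor}\label{cor:cap}
For all sufficiently large $n$, every cap $A\subseteq\F_3^n$ satisfies
\[
|A|\le1.508\,\frac{\theta^n}{\sqrt n}.
\]
\end{cor}

\begin{proof}
Put $r=\lfloor 2n/3\rfloor$ and $w_d=\dim W_d$. For $q=3$ we have $\rho=e$ in Proposition~\ref{pr:half}. By \eqref{eq:asymp}, $m_{r+i}\sim\lambda^{-i}m_r$ for each fixed $i$.

Suppose first that $2n=3r$. Proposition~\ref{pr:half}, with $e=3$ and with $e=6$, gives
\[
w_{r+1}\le\frac{2m_{r-2}+m_{r-1}}{6},\qquad w_{r+2}\le\frac{5m_{r-4}+m_{r-3}}{12}.
\]
Lemma~\ref{le:density}, applied to $(r+1,r,r)$, gives $k_r\le f_r-\frac\lambda2(w_{r+1}-w_{r+2})+o(m_r)$. Therefore
\begin{align*}
|A|=\dim V_{r-1}+k_r+w_{r+1}
&\le m_r+\Bigl(1-\frac\lambda2\Bigr)w_{r+1}+\frac\lambda2\,w_{r+2}+o(m_r)\\
&\le\Bigl(1+\frac{(2-\lambda)(2\lambda^2+\lambda)}{12}+\frac{5\lambda^5+\lambda^4}{24}+o(1)\Bigr)m_r .
\end{align*}
The constant in brackets is $1.17245\ldots$, and its product with $\kappa$ is less than $1.505$.

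Suppose next that $2n=3r+1$. Inequality \eqref{eq:general}, with $d=r+1$ and $e=2$, gives
\[
|A|\le m_r+\frac{m_{r-1}+m_r}{4}=\Bigl(\frac{5+\lambda}{4}+o(1)\Bigr)m_r .
\]
The constant is $1.39826\ldots$, and its product with $\kappa\lambda^{1/3}$ is less than $1.5073$.

Finally, suppose that $2n=3r+2$. Lemma~\ref{le:density}, applied to $(r+1,r+1,r+1)$, gives $k_{r+1}\le(\frac23+o(1))f_{r+1}$. Proposition~\ref{pr:half}, with $e=4$, gives $w_{r+2}\le(3m_{r-2}+m_{r-1})/8$. Therefore
\[
|A|=\dim V_r+k_{r+1}+w_{r+2}\le\Bigl(1+\frac{2(1-\lambda)}{3\lambda}+\frac{3\lambda^2+\lambda}{8}+o(1)\Bigr)m_r .
\]
The constant is $1.66346\ldots$, and its product with $\kappa\lambda^{2/3}$ is less than $1.507$.

In each case \eqref{eq:asymp} now gives the stated bound.
\end{proof}

\begin{rem}\label{rem:compare}
The optimal solution of Derksen's linear program \cite[Theorem 6]{Jia} gives the bounds in the second column below. The last two columns give the constants in front of $\theta^n/\sqrt n$, computed from \eqref{eq:asymp} and rounded to four places.
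\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c}
&\text{bound of Derksen and Jiang}&\text{its constant}&\text{our constant}\\ \hline
2n=3r& m_r+m_{r-1}+m_{r-2}&2.4951&1.5042\\
2n=3r+1&\frac35(m_{r+1}+m_r+m_{r-1}+m_{r-2}+m_{r-3})&2.4832&1.5072\\
2n=3r+2&\frac34(m_{r+1}+m_r+m_{r-1}+m_{r-2})&2.4662&1.5065
\end{array}
\]
For the last two rows, \cite[Theorem 2]{Jia} prints the constants $1.7529$ and $1.2288$. These are $\lambda^{2/3}$ and $\lambda^{4/3}$ times the values above. They are what one gets for $n=3s-1$ and $n=3s-2$ by treating $2s$ as if it were $2n/3$ in \eqref{eq:asymp}, and they do not follow from the linear program.

The comparison can also be made without asymptotics. For $n=9,10,11$ the second column gives $5193$, $13770$ and $37477$, in agreement with the table in \cite{Der}. Theorem~\ref{th:main} alone gives $3520$, $10386$ and $23943$. (In dimensions this small, Fourier analysis does better than either.)
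\end{rem}

\begin{rem}\label{rem:limit}
Let $q$ be arbitrary again, and put $r=\lfloor N/3\rfloor$. There are sets $A$ of size $m_r$ on which every function is a polynomial of degree at most $r$. For such a set, $W_d=0$ whenever $d>r$, and the conclusions of Propositions~\ref{pr:product}, \ref{pr:half} and~\ref{pr:standard} hold whether or not $A$ is free. So these conclusions cannot by themselves give a bound below $m_r$. For caps with $n$ large and divisible by $3$, we have come within a factor $1.18$ of that limit. Whether caps have size $o(\theta^n/\sqrt n)$, and whether the rate $\theta$ can be lowered, remain open.
\end{rem}

\end{document}
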